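\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\G{{\mathfrak G}}
\newcommand\Q{{\mathbf Q}}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\om{\varpi}
\newcommand\ov{\overline}
\newcommand\wt{\widetilde}

\begin{document}

\title[Corrected tableau formulas for skew Grothendieck polynomials]
{A short proof of corrected tableau formulas for skew Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tamvakis expressed the double Grothendieck polynomials of skew Weyl
group elements as sums over set-valued tableaux, in each classical Lie
type. We give one short argument which covers all four types. In type A
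it yields his theorem unchanged. In types B, C, and D his formulas are
false as stated, already for a skew diagram with two boxes. We correct
the definition of the tableaux and prove the resulting formula for
every skew element, with the same diagrams, weights, and bounds on the
entries.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Schubert classes in the equivariant $K$-theory of classical flag
manifolds are represented by double Grothendieck polynomials, which are
due to Lascoux and Sch\"utzenberger \cite{LS} in type A and to Kirillov
and Naruse \cite{KN} in types B, C, and D. The main theorem of Tamvakis
\cite[Thms.\ 1, 3, 5]{T4} concerns the polynomials indexed by
{\em skew} elements $w_{\la/\mu}$ of the Weyl group, and writes each as
a sum over set-valued fillings of the diagram $\la/\mu$. Our purpose is
to give a simpler proof of this theorem, and to correct it where
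necessary.

Set-valued tableaux were introduced by Buch \cite{B}, who used them to
compute the stable Grothendieck polynomials of $321$-avoiding
permutations. Matsumura \cite{M} found a different tableau formula for
the double polynomials of these permutations, and Ikeda and Naruse
\cite{IN} treated the maximal isotropic Grassmannians. The Schubert
polynomial case $\be=0$ of the problem was studied in \cite{T3}, which
builds on \cite{T1, T2}.

In types B, C, and D, the formulas of \cite{T4} {\em are false as
printed}. For the element $s_2s_3$ the tableau sum contains a monomial
which is absent from the polynomial, and for $s_2s_3s_2$ it misses a
monomial which is present (Examples \ref{toomany} and \ref{toofew}).
In these types, therefore, what we prove is a corrected statement.
Theorem \ref{main} applies to all skew elements and retains the
diagrams, alphabet, weights, and bounds of \cite{T4}. Only the rule
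which decides whether a filling is a tableau has changed. From it we
deduce the original statement in type A, in types B and C when $k=0$,
and in every type when $\be=0$.

The argument in \cite{T4} goes type by type. It analyzes Hecke products
one whole strip at a time by means of several inductions, draws on the
theory of $k$-horizontal strips, and refers to \cite{T3} for the bounds.
We follow a Hecke word one letter at a time, so that none of this is
needed. Each letter points to a box (Proposition \ref{oneletter}), and
the order of two consecutive letters can be read from the diagonals of
their boxes (Proposition \ref{twoletters}). These two facts give a
single bijection for all four types.

The idea of recording each letter of a Hecke word in a corner of the
current shape is Buch's \cite[proof of Thm.\ 3.1]{B}, and he credits the
method to Fomin and Greene \cite{FG}. The correspondence between reduced
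words and standard tableaux in types B, C, and D is due to Tamvakis
\cite{T1, T2}, as are removable boxes, the alphabet, and the bounds
\cite{T3, T4}. The diagonals are the related diagonals of Buch, Kresch,
and Tamvakis \cite{BKT1, BKT2}. We have not found Proposition
\ref{twoletters}, Definition \ref{tabdef}, or the counterexamples in the
literature.

Section \ref{prelims} fixes notation, and Section \ref{uniform} proves
the tableau formula. Section \ref{typeA} specializes it to type A.
Section \ref{typeBCD} compares it with the statements of \cite{T4} in
types B, C, and D.

\section{Preliminaries}
\label{prelims}

\subsection{Weyl groups and the Hecke product}

Let $W$ be the group of finitely supported permutations of
$\{1,2,\ldots\}$ in type A, of finitely supported signed permutations in
types B and C, and of those with an even number of sign changes in type
D. We write $w_i=w(i)=-w(-i)$ and $\ov{i}=-i$. The simple reflections
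$s_a$ are indexed by {\em letters} $a$. They are $s_a=(a,a+1)$ for
$a\geq 1$, together with the sign change $s_0$ of $1$ in types B and C,
and $s_\Box=s_0s_1s_0$ in type D. In sums and inequalities, the letter
$\Box$ counts as $1$.

A letter $a$ is a {\em descent} of $w$ if $\ell(s_aw)<\ell(w)$. A
positive integer $a$ is a descent if and only if
$w^{-1}(a)>w^{-1}(a+1)$, and $0$ is a descent if and only if
$w^{-1}(1)<0$; see \cite[Secs.\ 1.5, 8.1, 8.2]{BB}. The {\em Hecke
product} $\circ$ is the associative product on $W$ for which
$s_a\circ v$ is the longer of $v$ and $s_av$. Thus
\begin{equation}
\label{hecke}
s_a\circ v=u \quad\Longleftrightarrow\quad
a \text{ is a descent of } u \text{ and } v\in\{u,\,s_au\}.
\end{equation}

\subsection{Grothendieck polynomials}

Fix $w\in W$ and $n$ such that $w$ fixes all integers greater than $n$.
Let $\Q$ be the ordered set of {\em symbols}
\[
(n-1)'<\cdots<1'<\ov{1}<1<\ov{2}<2<\cdots<1''<\cdots<(n-1)'',
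\]
of which only the primed and double primed ones are used in type A. Each
symbol $e$ has a variable $t_e$ and a word $\Omega_e$:
\[
\begin{array}{c|c|l}
e & t_e & \Omega_e \\ \hline
p' & x_p & (n-1,\ldots,1) \\
\ov{h} & z_h & (1,\ldots,n-1) \text{ in B},\ \ (0,1,\ldots,n-1) \text{ in C},\ \
(\Box,2,\ldots,n-1) \text{ in D} \\
h & z_h & (n-1,\ldots,1,0) \text{ in B and C},\ \ (n-1,\ldots,1) \text{ in D} \\
p'' & y_p & (1,\ldots,n-1)
\end{array}
\]
We call the symbols $p'$ and $h$ {\em falling}, and the symbols $\ov{h}$
and $p''$ {\em rising}.

The idCoxeter algebra is generated over $\Z[\be]$ by elements $\pi_a$
subject to the braid relations and $\pi_a^2=\be\pi_a$. It has a basis
$\{\pi_v\}$, and $\pi_{a_1}\cdots\pi_{a_N}=\be^{N-\ell(v)}\pi_v$ for
$v=s_{a_1}\circ\cdots\circ s_{a_N}$. Put
\[
A_p(t)=(1+t\pi_{n-1})\cdots(1+t\pi_p), \qquad
A'_p(t)=(1+t\pi_p)\cdots(1+t\pi_{n-1}).
\]
Let $H(t)$ be the product of the factors $1+t\pi_a$ along the word
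$\Omega_h$ followed by $\Omega_{\ov{h}}$, with $H(t)=1$ in type A.
Following \cite{FK, KN}, the {\em double Grothendieck polynomial} $\G_w$
is the coefficient of $\pi_w$ in
\[
A'_{n-1}(y_{n-1})\cdots A'_1(y_1)\,H(z_1)H(z_2)\cdots\,
A_1(x_1)\cdots A_{n-1}(x_{n-1}).
\]
Setting all $x_p=y_p=0$ gives the {\em $K$-theoretic Stanley function}
$F_w$. The factors $H(z_h)$ commute with each other
\cite[Lemma 3(2)]{KN}, so we may list them in the opposite order.

A {\em biword} for $w$ is a sequence $(e_1,a_1),\ldots,(e_N,a_N)$ of
symbols $e_1\geq\cdots\geq e_N$ and letters $a_j$, such that the letters
paired with each symbol $e$ form a subword of $\Omega_e$ and
$s_{a_1}\circ\cdots\circ s_{a_N}=w$. It is {\em bounded} if $a_j\geq p$
whenever $e_j\in\{p',p''\}$. Multiplying out the product above gives
\begin{equation}
\label{expand}
\G_w=\sum \be^{N-\ell(w)}\,t_{e_1}\cdots t_{e_N},
\end{equation}
where the sum is over the bounded biwords for $w$.

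\subsection{Shapes and Grassmannian/skew elements}

Fix an integer $k\geq 0$, positive in types A and D. Put $\kappa=k-1$ in
type D and $\kappa=k$ otherwise. An element $w\in W$ is
{\em Grassmannian} if
\[
|w_1|<w_2<\cdots<w_k \qquad\text{and}\qquad w_{k+1}<w_{k+2}<\cdots,
\]
where outside type D we also require $w_1>0$ when $k\geq 1$. Its
{\em shape} is the partition $\nu$ with
\begin{equation}
\label{shape}
\nu_r=\begin{cases}
\kappa+|w_{k+r}| & \text{if } w_{k+r}<0,\\
\#\{j\leq k : |w_j|>w_{k+r}\} & \text{if } w_{k+r}>0.
\end{cases}
\end{equation}
In type D a shape also carries a {\em type}, which is $0$, $1$, or $2$
according as $|w_1|=1$, $w_1>1$, or $w_1<-1$. The shape determines $w$,
and we write $w=w_\nu$. The partitions which occur are those with parts
at most $k$ in type A. In the other types they are the {\em $k$-strict}
partitions, whose parts greater than $k$ are distinct
\cite{BKT1, BKT2, T3}.

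In type D, conjugation by $s_0$ interchanges $s_1$ and $s_\Box$ and
fixes the other simple reflections. It preserves the Grassmannian
condition, the numbers $|w_i|$, and the partition (\ref{shape}). We use
it to reduce statements about $\Box$ to statements about $1$.

A pair of shapes $(\la,\mu)$ is {\em compatible} if the element
$w_{\la/\mu}:=w_\la w_\mu^{-1}$ has length $\ell(w_\la)-\ell(w_\mu)$.
The elements which arise in this way are called {\em skew}.

The box $b=[r,c]$ in row $r$ and column $c$ is a {\em left box} if
$c\leq k$ and a {\em right box} otherwise. Define its {\em position}
$q(b)$ and its {\em diagonal} $d(b)$ by
\[
(q(b),\,d(b)):=\begin{cases}
(k+1-c,\ r+k-c) & \text{if $b$ is a left box},\\
(k+r,\ r+c-\kappa-1) & \text{if $b$ is a right box}.
\end{cases}
\]

\section{Tableau formula for skew Grothendieck polynomials}
\label{uniform}

For a shape $\nu$ and an integer $t\geq 0$, let
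\[
f_\nu(t):=t+\#\{i>k : w_\nu(i)<-t\}.
\]
For $t\geq 1$, the difference $f_\nu(t)-f_\nu(t-1)$ is $0$ if $-t$
occurs in $w_\nu$ after position $k$, and is $1$ otherwise.

\begin{prop}
\label{oneletter}
Let $a$ be a descent of $w_\nu$. Then $s_aw_\nu=w_\rho$ for a shape
$\rho$ obtained by deleting one box $b$ from $\nu$, and
\begin{equation}
\label{label}
|w_\nu(q(b))|=a+1, \qquad d(b)=f_\nu(a).
\end{equation}
\end{prop}
\begin{proof}
We may assume that $a\neq\Box$. Put $w=w_\nu$. This function is
increasing on each of the intervals $(-\infty,-k)$, $[-k,k]$, and
$(k,\infty)$, except that the values $\pm w_1$ may be out of order in
type D. So if $a\geq 1$, the positions $w^{-1}(a+1)<w^{-1}(a)$ lie in
different intervals. This leaves two cases, the second of which includes
$a=0$.

(L) $|w_j|=a+1$ and $w_{k+r}=a$, where $j\leq k$ and $r\geq 1$. Then
$\nu_r=k+1-j$, and $b=[r,\nu_r]$ is a left box with $q(b)=j$. The
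numbers $1,\ldots,a$ are the absolute values of $w_1,\ldots,w_{j-1}$ and
of those among $w_{k+1},\ldots,w_{k+r}$ which are at least $-a$. Hence
$f_\nu(a)=j-1+r=d(b)$.

(R) $w_{k+r}=-(a+1)$ for some $r\geq 1$, and $-a$ does not occur after
position $k$. Then $\nu_r=\kappa+a+1$, and $b=[r,\nu_r]$ is a right box
with $q(b)=k+r$ and $f_\nu(a)=a+r=d(b)$.

In both cases $s_aw$ is Grassmannian, and (\ref{shape}) shows that $s_a$
lowers $\nu_r$ by one and leaves the other parts unchanged.
\end{proof}

We say that $b$ is a {\em removable box} of $\nu$ with {\em label} $a$.
By (\ref{label}), a box has at most one label in any word $\Omega_e$.

Suppose that $(\nu,\mu)$ is compatible and $a$ is a descent of
$w_{\nu/\mu}$. Comparing lengths shows that $a$ is a descent of $w_\nu$,
that $(\rho,\mu)$ is compatible, and that $s_aw_{\nu/\mu}=w_{\rho/\mu}$.
In this situation we call $b$ a {\em removable box of $\nu/\mu$} with
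label $a$. It follows that $(\la,\mu)$ is compatible exactly when $\mu$
can be reached from $\la$ by deleting removable boxes one at a time, and
then $\ell(w_{\la/\mu})=|\la/\mu|$.

\begin{prop}
\label{twoletters}
Let $b$ be a removable box of $\nu$ with label $a$, and let
$w_{\wt{\nu}}$ be either $w_\nu$ or $s_aw_\nu$. Let $\wt{b}$ be a
removable box of $\wt{\nu}$ with label $\wt{a}$, where
$\{a,\wt{a}\}\neq\{1,\Box\}$. Then $a>\wt{a}$ if and only if
$d(b)>d(\wt{b})$, and $a=\wt{a}$ only if $b=\wt{b}$.
\end{prop}
\begin{proof}
We may assume that neither letter is $\Box$. If $\wt{a}=a$, then
$\wt{\nu}=\nu$, because $a$ is not a descent of $s_aw_\nu$, and so
$\wt{b}=b$. Otherwise $s_a$ preserves the set of integers less than
$-\wt{a}$, and therefore $d(\wt{b})=f_{\wt{\nu}}(\wt{a})=f_\nu(\wt{a})$.
Now $f_\nu$ is weakly increasing and $d(b)=f_\nu(a)$. Moreover
$f_\nu(a-1)<f_\nu(a)$ when $a\geq 1$, since in neither (L) nor (R) does
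$-a$ occur after position $k$.
\end{proof}

Fix a compatible pair $(\la,\mu)$, put $w=w_{\la/\mu}$, and choose $n$
and $\Q$ as in Section \ref{prelims}.

\begin{defn}
\label{tabdef}
Let $U$ be a filling of the boxes of $\la/\mu$ by finite nonempty
subsets of $\Q$. An {\em erasure} of $U$ starts with the shape
$\nu=\la$ and erases all entries of $U$, one at a time and in weakly
decreasing order, subject to two rules.
\begin{itemize}
\item[(i)] When $e$ is erased from $b$, the box $b$ must be a removable
box of $\nu/\mu$, with a label $a$ in $\Omega_e$. If $b$ becomes empty
it is deleted, that is, $w_\nu$ is replaced by $s_aw_\nu$.
\item[(ii)] If two consecutive steps erase the same symbol $e$, first
from $b$ and then from $\wt{b}$, then $d(b)>d(\wt{b})$ if $e$ is
falling, and $d(b)\leq d(\wt{b})$ if $e$ is rising.
\end{itemize}
We call $U$ a {\em set-valued tableau} if it has an erasure. It is
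{\em bounded} if
\[
p\leq |w_\mu(q(b))| \ \text{ whenever $b$ contains $p'$}, \qquad
p<|w_\la(q(b))| \ \text{ whenever $b$ contains $p''$}.
\]
Let $|U|$ be the number of entries of $U$, and let $(xyz)^U$ be the
product of the variables $t_e$ over these entries.
\end{defn}

\begin{thm}
\label{main}
In each of the types A, B, C, and D, the skew element $w=w_{\la/\mu}$
satisfies
\[
\G_w=\sum_U \be^{|U|-|\la/\mu|}\,(xyz)^U,
\]
where $U$ runs over the bounded set-valued tableaux of shape $\la/\mu$.
\end{thm}
\begin{proof}
In view of (\ref{expand}), it suffices to give a bijection from biwords
for $w$ to set-valued tableaux which preserves the multiset of symbols
and the property of being bounded.

{\em The bijection.} Given a biword, let
$v_j=s_{a_j}\circ\cdots\circ s_{a_N}$, so that $v_1=w$ and $v_{N+1}=1$.
By (\ref{hecke}), $a_j$ is a descent of $v_j$ and
$v_{j+1}\in\{v_j,s_{a_j}v_j\}$. Hence $v_j=w_{\nu^j/\mu}$ for shapes
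$\la=\nu^1\supset\cdots\supset\nu^{N+1}=\mu$, and $a_j$ is the label of
a removable box $b_j$ of $\nu^j/\mu$. Write $e_j$ in the box $b_j$, for
each $j$.

Consider the steps $j$ with $e_j=e$, and let $\nu$ be the shape at the
first of them. If $e$ is falling, the numbers $d(b_j)$ strictly
decrease, by Proposition \ref{twoletters}. If $e$ is rising, the
reflections which lead from $w_\nu$ to $w_{\nu^j}$ have letters less
than $a_j$, so they fix $\pm(a_j+1)$, and (\ref{label}) gives
\begin{equation}
\label{rising}
|w_\nu(q(b_j))|=a_j+1.
\end{equation}
In either case {\em the boxes $b_j$ are distinct, and their order is
determined by $\nu$ and the set which they form}.

No box therefore receives a symbol twice. Each box of $\la/\mu$ is
deleted at the last step which writes in it, and rule (ii) holds by
Proposition \ref{twoletters}. So we obtain a filling $U$ together with
an erasure. Conversely, the symbols and labels of any erasure form a
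biword for $w$ which gives back this erasure, by (\ref{hecke}) and
Proposition \ref{twoletters}. Finally, $U$ has only one erasure. Indeed,
once the symbols greater than $e$ have been erased, the current shape
determines the order in which the copies of $e$ are erased, and hence
their labels and the next shape.

{\em The bounds.} By downward induction on $p$, we may assume that the
letters paired with $i'$ and $i''$ exceed $p$ for all $i>p$. We must
show that the two notions of boundedness agree for $p''$ and for $p'$.

Let $e_j=p''$, and take $\nu$ as in (\ref{rising}). The reflections
which lead from $w_\la$ to $w_\nu$ fix $\pm1,\ldots,\pm p$. Hence
\[
a_j\geq p \iff |w_\nu(q(b_j))|>p \iff |w_\la(q(b_j))|>p.
\]

For $p'$ we use the equation $|v_jw_\mu(q(b_j))|=a_j+1$, which is
(\ref{label}). Suppose that all letters paired with $p'$ are at least
$p$, and let $e_j=p'$. Then $v_j$ fixes $\pm1,\ldots,\pm(p-1)$, and so
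$|w_\mu(q(b_j))|\geq p$. Suppose instead that some letter paired with
$p'$ is less than $p$. Then so is the last such letter, say $a_j$. All
later letters exceed $p$, so $v_{j+1}$ fixes $1,\ldots,p$. It follows
that $v_j=s_{a_j}v_{j+1}$ and $|w_\mu(q(b_j))|=a_j<p$.
\end{proof}

\begin{remark}
Setting $x_p=y_p=0$ expresses $F_w$ as the sum over the tableaux without
primed or double primed entries. If all positive $p$ are allowed and the
bounds are dropped, the first half of the proof gives the corresponding
formulas for the stable Grothendieck polynomials and the double mixed
Stanley functions considered in \cite{T4}.
\end{remark}

Removability can be tested on the diagram. The following criterion is
stated in \cite{T4}; we include a proof, since the next two sections use
it. A {\em corner} of $\nu$ is a box whose deletion leaves a $k$-strict
partition. We agree that an empty column ends in row zero.

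\begin{prop}
\label{corners}
Every right corner of $\nu$ is removable. A left corner $b$ is removable
if and only if exactly one column $c>k$ of $\nu$ ends in a box on the
diagonal $d(b)$. In particular, every corner is removable in type A, and
also when $k=0$.
\end{prop}
\begin{proof}
Let $w=w_\nu$ and let $b$ be a corner in row $r$. If $b$ is a right box,
then $w_{k+r}=-(a+1)$ for some $a$. As $b$ is a corner,
$w_{k+r+1}\neq -a$, except possibly when $a=1$ in type D, where we
conjugate by $s_0$. We are then in case (R).

If $b$ is a left box, we may assume that $a:=w_{k+r}$ is positive, again
by conjugation. Put $g=|w_{q(b)}|$. By (\ref{shape}), $g$ is the least
of $|w_1|,\ldots,|w_k|$ exceeding $a$, and $w_{k+r+1}>g$. So the
integers strictly between $a$ and $g$ occur with a minus sign after
position $k$, while $a$ and $g$ do not. The count made in case (L) gives
$f_\nu(a)=d(b)$, and hence $f_\nu(t)=d(b)$ exactly when $a\leq t<g$. Now
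$f_\nu(t)$ is the diagonal of the last box in column $\kappa+1+t>k$, and
by (L), the box $b$ is removable if and only if $g=a+1$.
\end{proof}

The label of a box is $0$ exactly when the box lies in column $k+1$ in
types B and C. In these types, the clause on labels in rule (i) merely
excludes from that column the symbols $e$ with $0\notin\Omega_e$.

\begin{example}
\label{three-one}
In type C, let $k=1$, $\la=(3,1)$, and $\mu=\emptyset$, so that
$w=3\ov{2}1=s_1s_0s_2s_1$. The box $[2,1]$ becomes removable only after
$[1,3]$ has been deleted. The bounded tableaux with monomial
$x_1^2y_1^2z_1^2$ are
\[
\begin{array}{ccc} 1' & S & 1'' \\ \{1',1''\}\cup T && \end{array}
\]
where $S,T\subset\{\ov{1},1\}$, $S\neq\emptyset$, and $|S|+|T|=2$. There
are five of them, so this monomial has coefficient $5\be^2$ in $\G_w$.
\end{example}

\section{Tableau formula for type A skew Grothendieck polynomials}
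\label{typeA}

In type A it is customary to transpose the diagrams. Let
$\mu\subset\la$ be partitions with at most $m$ rows. Let $\om_\la$ be
the Grassmannian permutation for $k=m$ with
$\om_\la(m+1-r)=\la_r+m+1-r$ for $1\leq r\leq m$, and define $\om_\mu$
likewise. We now write $p$ in place of $p''$.

A {\em set-valued $m$-bitableau} \cite[Def.\ 1]{T4} is a filling of
$\la/\mu$ by nonempty subsets of $\Q$ with three properties. Every entry
of a box is at most every entry of the boxes to its right and below it.
No primed symbol is repeated in a column, and no unprimed symbol in a
row. The entries in row $r$ lie between $(\mu_r+m+1-r)'$ and
$\la_r+m-r$.

\begin{thm}[{\cite[Thm.\ 1]{T4}}]
\label{thmA}
For $\om=\om_\la\om_\mu^{-1}$, the polynomial $\G_\om$ is the sum of
$\be^{|U|-|\la/\mu|}(xy)^U$ over the set-valued $m$-bitableaux $U$ of
shape $\la/\mu$.
\end{thm}
\begin{proof}
After transposition we have $q([r,c])=m+1-r$ and $d([r,c])=m+c-r$, so
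the bounds of Definition \ref{tabdef} are the stated row bounds. By
Proposition \ref{corners}, all nested pairs of partitions are
compatible. Rule (i) then says only that the right and lower neighbors
of a box are emptied before any entry of that box is erased.

If $U$ has an erasure, it is therefore weakly increasing. The diagonals
of the right and lower neighbors of $b$ are $d(b)+1$ and $d(b)-1$,
respectively. So rule (ii) forbids a repeated primed symbol in a column
and a repeated unprimed symbol in a row.

Conversely, no symbol of a bitableau occurs twice on a diagonal, since it
would then also occur in both neighbors of the upper box. Erase the
entries in decreasing order, arranging equal symbols as in (ii). The two
neighbors of each box are then emptied first, so (i) holds. Now apply
Theorem \ref{main}.
\end{proof}

\section{Tableau formulas for type B, C, and D skew Grothendieck polynomials}
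\label{typeBCD}

We first restate the rule of \cite[Defs.\ 3--6]{T4} in our notation.
Given a filling and a symbol $e$, let $\la^{e}$ (resp.\ $\la^{<e}$) be
the union of $\mu$ and the boxes with an entry $\leq e$ (resp.\ $<e$).
Let $\rho^e$ be $\la^e$ with the boxes containing $e$ deleted. These
diagrams are required to be shapes, with specified types in type D, and
to satisfy the following for every $e$.
\begin{itemize}
\item[(P1)] The pairs $(\la^e,\la^{<e})$, $(\la^e,\rho^e)$, and
$(\rho^e,\mu)$ are compatible, and $w_{\la^e/\rho^e}$ has a reduced word
which is a subword of $\Omega_e$.
\item[(P2)] The diagram $\la^{<e}/\rho^e$ is a {\em $k$-rook strip}: it
has no two boxes in one row or column, and no two right boxes on one
diagonal. Equivalently, each of its boxes is a corner of $\la^{<e}$.
\end{itemize}
There are also bounds on the primed and double primed entries, which are
recalled in the proof of Proposition \ref{agree}. We refer to these
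conditions as the {\em original rule}. Theorems 2--5 and Section 3.1 of
\cite{T4} assert that $F_w$ and $\G_w$ are the sums of
$\be^{|U|-|\la/\mu|}(xyz)^U$ over the fillings which obey it.

\subsection{Counterexamples}

Take $k=2$. In types B and C, left multiplication by $s_2$ and $s_3$
gives two chains of Grassmannian elements, shown here with their shapes:
\[
\begin{array}{ccccccc}
13\ov{2}4 & \xrightarrow{s_3} & 14\ov{2}3 & \xrightarrow{s_2} &
14\ov{3}2 & \xrightarrow{s_3} & 13\ov{4}2 \\
(4) && (4,1) && (5,1) && (6,1) \\[6pt]
13\ov{2}4 & \xrightarrow{s_2} & 12\ov{3}4 & \xrightarrow{s_3} &
12\ov{4}3 & \xrightarrow{s_2} & 13\ov{4}2 \\
(4) && (5) && (6) && (6,1)
\end{array}
\]
For type D, replace the initial $1$ of each element by $\ov{1}$ and
shorten the first row of each shape by one box. All six shapes then have
type $0$, and the next two examples apply with this change.

\begin{example}
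\label{toomany}
Let $\mu=(4)$ and $\la=(5,1)$, so that $w=s_2s_3$. Put
$\{\ov{1},1,\ov{2},2\}$ in the box in the first row of $\la/\mu$, and
$\{\ov{1},\ov{2}\}$ in the box in the second row. For $e=\ov{1},\ov{2}$
we have $\rho^e=\mu$ and $w_{\la^e/\rho^e}=s_2s_3$. For $e=1,2$ we have
$\rho^e=(4,1)$ and $w_{\la^e/\rho^e}=s_2$. Since $\la/\mu$ is a $k$-rook
strip, this filling obeys the original rule. It contributes
$\be^4z_1^3z_2^3$ to a sum in which there is no cancellation.

However, $z_1^3z_2^3$ does not occur in $F_w$ or in $\G_w$. The words
with Hecke product $s_2s_3$ have the form $2\cdots2\,3\cdots3$, so we may
replace $H(t)$ by $(1+t\pi_3)(1+t\pi_2)^2(1+t\pi_3)$. Every cubic term of
this product involves both $\pi_2$ and $\pi_3$. A product of two such
terms therefore has a $3$ before a $2$, and does not contribute.

This disproves Theorems 2--5 of \cite{T4} and their type B versions. The
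faulty step is \cite[Props.\ 6 and 10]{T4}, which would give
$w\circ w=w$.
\end{example}

\begin{example}
\label{toofew}
Let $\mu=(4)$ and $\la=(6,1)$, so that $w=s_2s_3s_2$. Since
$\pi_3\pi_2\cdot\pi_3\pi_2=\be\pi_w$, the term $\be x_1^2x_2^2$ occurs
in $\G_w$. In a filling with this monomial, (P1) forces
$w_{\la^{2'}/\mu}=s_3s_2$ and $w_{\la/\rho^{1'}}=s_3s_2$. Thus
$\la^{<1'}=(6)$ and $\rho^{1'}=(4,1)$, which contradicts
$\rho^{1'}\subset\la^{<1'}$. So the original rule misses this term, and
no change in the definition of a rook strip can repair it. Here it is
\cite[Props.\ 5 and 9]{T4} which fail. In Theorem \ref{main} the term
comes from the tableau with $2'$ and $\{2',1'\}$ in the first row and
$1'$ in the second.
\end{example}

\begin{example}
The failure is not confined to $\mu\neq\emptyset$. In Example
\ref{three-one}, the original rule admits the five tableaux listed there
and also the two fillings
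\[
\begin{array}{ccc} 1' & e & \{1,1''\} \\ \{1',1''\} && \end{array}
\qquad (e=\ov{1} \text{ or } e=1),
\]
although the coefficient of $x_1^2y_1^2z_1^2$ is $5\be^2$.
\end{example}

\subsection{Cases in which the original rule is correct}

In type D, we read the bound $|w_\la(j)-1|''$ of \cite[Def.\ 6]{T4} as
$(|w_\la(j)|-1)''$.

\begin{prop}
\label{agree}
The formulas of \cite{T4} hold in the following cases.

{\em (a)} The type is B, C, or D, and $\be=0$.

{\em (b)} The type is B or C, and any two nested $k$-strict partitions
between $\mu$ and $\la$ form a compatible pair. This is always so when
$k=0$.
\end{prop}
\begin{proof}
We first show that (P1) and (P2) select the tableaux of Definition
\ref{tabdef}. In case (a) only fillings with one entry per box count.
Then $\rho^e=\la^{<e}$, and (P1) describes the biwords with $N=\ell(w)$.

In case (b), the removable boxes of $\nu/\mu$ are the corners of $\nu$
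outside $\mu$. Partially order the boxes so that the $k$-strict
partitions are the finite order ideals, and fix $e$. By Proposition
\ref{twoletters}, (P1) says that the boxes containing $e$ avoid column
$k+1$ if $0\notin\Omega_e$, and that they can be listed as in rule (ii)
so that each box of $\la^e$ greater than a listed box comes earlier in
the list. Condition (P2) adds that no box of $\la^{<e}$ is greater than
a listed box. Together they say that all boxes greater than a listed box
have been emptied when its turn comes, which is rule (i). The assertion
about $k=0$ follows from Proposition \ref{corners}.

It remains to compare the bounds, and this part of the argument applies
to every tableau. Let $\ell_k$ denote the number of parts greater than
$k$. The original rule confines the entries in column $k+1-j$ to the
interval $[\,|w_\mu(j)|',(|w_\la(j)|-1)''\,]$ for $1\leq j\leq k$. These
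are our bounds for left boxes. It also requires the entries in row $r$
to be $\geq(\mu_r-\kappa)'$ if $r\leq\ell_k(\mu)$, and
$\leq(\la_r-\kappa-1)''$ if $r\leq\ell_k(\la)$. The letters paired with
primed and double primed symbols change no signs. So by (L) and (R), a
primed (resp.\ double primed) entry in row $r$ lies in a right box
exactly when $w_\mu(k+r)<0$ (resp.\ $w_\la(k+r)<0$). By (\ref{shape}),
the row conditions are then our bounds for right boxes, with one
exception.

The exception is a row with $w_\mu(k+r)=-1$ in type D, from which we
exclude $p'$ for $p\geq 2$. The original rule asks instead that the
strips of the symbols $p'$ and $p''$ with $p\geq 2$ change neither
$\ell_k$ nor the type. This implies our bound, since $\mu_r=k$. It also
holds for every bounded biword, since $s_a$ preserves $\ell_k$ and the
type when $a\geq 2$. The result now follows from Theorem \ref{main}.
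\end{proof}

\end{document}
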